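\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F_k}
\newcommand{\cT}{\mathcal T}
\newcommand{\met}{\mathcal M}
\newcommand{\mF}{m_{\mathcal F_k}}

\title{A short proof of the logical characterization of nearness\\
for real-time probabilistic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta, Jagadeesan and Panangaden defined two pseudometrics on a generalized
semi-Markov process, one as a fixed point and one through a real-valued modal
logic. Their main theorem states that the two induce the same uniformity.

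We give a short, self-contained proof. Lusin's theorem, applied on the space
of traces, replaces the separability results, the discretization of measures,
the transport duality and the closure ordinal computation of the original
argument. The proof covers every discount factor $0<k<1$ and gives an explicit
comparison: the fixed point $m$ and the logical distance $d$ satisfy
$m\le d\le nm+k^n$ for all $n$.
\end{abstract}

\section{Introduction}

When the delays and probabilities in a model are only estimates, it is more
useful to know that two processes are close than to know whether they are
equivalent. Closeness can be defined coinductively, in the manner of
bisimulation, or by comparing the values of real-valued formulas. The first
definition is suited to proving upper bounds on distances and the second to
proving lower bounds, so one wants them to agree. For discrete time, see
Desharnais, Gupta, Jagadeesan and Panangaden~\cite{DGJP04} and van Breugel and
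Worrell~\cite{vBW05}.

Gupta, Jagadeesan and Panangaden~\cite{GJP06} made both definitions for
generalized semi-Markov processes (GSMPs). Their Theorem~9.3 states that, for
a discount factor $0<k\le\frac12$, the fixed point pseudometric $\mF$ and the
logical pseudometric $d_k$ induce the same uniformity. Their argument starts
from separability of the fixed point and of the space of traces, and replaces
distributions of traces by finitely supported ones. Two finite detectability
lemmas and the dual form of the Wasserstein metric then give closure
ordinal~$\omega$. Finally, formulas are built by induction along the
approximants of the fixed point.

We prove the theorem without these steps. The inequality $\mF\le d_k$ follows
by coinduction once every test function in the Wasserstein metric is an $L^1$
limit of formulas. To obtain this, we observe that Lusin's theorem makes the
test function and \emph{all} formulas continuous on a single compact set of
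traces of nearly full measure. On that set a finite minimum of finite maxima
of formulas approximates the test function. The other direction is an
induction showing that $d_k\le n\,\mF+k^n$. Apart from Lusin's theorem, we use
only elementary measure theory and the Knaster--Tarski theorem, which is
needed to define $\mF$.

The new route also avoids two steps of the original argument that fail as
written. The space of traces is not separable in general
(Example~\ref{ex:nonsep}), and the inequality $d_k\le\mF$ claimed within the
original proof can be false (Example~\ref{ex:strict}).

Several ingredients are borrowed. The formula that separates two traces in
Lemma~\ref{lem:sep} is essentially that of~\cite{GJP06}, and the delay
estimate in Lemma~\ref{lem:reg} adapts their Lemmas~4.10 and~6.4 to formulas.
The minimum of maxima is the classical argument for the lattice
Stone--Weierstrass theorem~\cite{Sto48}, which was used for behavioural
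distances in~\cite{vBW05}. Forster et al.~\cite{FGH23} give a general form of
that method, covering tight measures on metric spaces. The closest work is by
Chen, Clerc and Panangaden~\cite{CCP23,CCP25} and by Luckhardt, Beohar and
Kupke~\cite{LBK25}. Both \cite{CCP25} and \cite{LBK25} apply coinduction to
the logical distance, as we do. Chen, Clerc and Panangaden treat
continuous-time processes with weakly continuous dynamics, discount in time,
and use a limit theorem for transport costs. Luckhardt, Beohar and Kupke treat
discrete time on analytic spaces, and use Kantorovich--Rubinstein duality
together with a topological condition on the logic. These results concern
other functionals than the one studied here. Our contribution is the use of
Lusin's theorem, which dispenses with continuity hypotheses and with transport
theory, together with the corrected upper bound.

Sections~\ref{sec:gsmp}--\ref{sec:fix} recall the model, the two liftings of
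pseudometrics and the fixed point. The whole proof is in
Section~\ref{sec:logic}.

\section{Generalized semi-Markov processes and their traces}\label{sec:gsmp}

We use the model of~\cite{GJP06}, which follows~\cite{Whi80}. A GSMP has
finitely many states, each labelled by a set of atomic propositions. Each
state has finitely many clocks, which run down at constant positive rates. The
first clock to expire determines the distribution of the next state. Surviving
clocks keep their values, and new clocks are set according to given densities.

A \emph{generalized state} $x$ is a state together with positive values of its
clocks, such that a single clock expires first. The set $\cG$ of generalized
states is a Borel subset of a finite disjoint union of Euclidean spaces. We
write $\cT(x)$ for the time until the first expiry. For $0\le r<\cT(x)$, we
write $x_r$ for the result of letting the clocks of $x$ run for time $r$.

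\begin{definition}
A \textbf{trace} is a sequence $(x^0,x^1,\dots)$ in $\cG$ with
$\sum_i\cT(x^i)=\infty$. We read it as the function $f:[0,\infty)\to\cG$ given
by
\[
 f\Bigl(r+\sum_{j<i}\cT(x^j)\Bigr)=(x^i)_r,\qquad 0\le r<\cT(x^i).
\]
For $r<\cT(x^0)$, the trace $f^r=f(r+\cdot)$ is obtained by replacing $x^0$
with $(x^0)_r$.
\end{definition}

A trace has finitely many transitions in each bounded interval. With the
product topology, the set $\Omega\subseteq\cG^{\mathbb N}$ of traces is a
Borel subset of a Polish space, and each evaluation $f\mapsto f(t)$ is Borel.

The generalized states entered at successive transitions form a Markov chain.
As in~\cite{GJP06}, we take it as part of the model that this chain is well
defined and almost surely non-Zeno. Its law when started at $x$ is then a
Borel probability measure $P_x$ on $\Omega$. We need only two properties of
these measures.
\begin{itemize}
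\item[(K)] For each Borel set $B\subseteq\Omega$, the map $x\mapsto P_x(B)$ is
Borel.
\item[(D)] For $0\le r<\cT(x)$, the image of $P_x$ under $f\mapsto f^r$ is
$P_{x_r}$.
\end{itemize}
Property (K) holds for the path laws of any Markov kernel. Property (D) holds
because $x$ and $x_r$ reach the same first event with the same clock values.

We use Lusin's theorem in the following form~\cite[Theorems 17.11
and 17.12]{Kec95}.

\begin{theorem}[Lusin]\label{thm:lusin}
Let $\mu$ be a Borel probability measure on a Borel subset $X$ of a Polish
space, let $\phi:X\to[0,1]^{\mathbb N}$ be Borel, and let $\epsilon>0$. There
is a compact set $K\subseteq X$ with $\mu(K)>1-\epsilon$ such that the
restriction of $\phi$ to $K$ is continuous.
\end{theorem}

\section{Pseudometrics}\label{sec:pm}

All pseudometrics take values in $[0,1]$, and $\le$ denotes the pointwise
numerical order. A real function $u$ is \emph{$c$-Lipschitz} for $m$ if
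$|u(x)-u(y)|\le c\,m(x,y)$ for all $x,y$. \emph{Lipschitz} means
$1$-Lipschitz.

The \emph{uniformity} induced by $m$ consists of the relations that contain
$\{(x,y)\mid m(x,y)<\epsilon\}$ for some $\epsilon>0$. Two pseudometrics
therefore induce the same uniformity exactly when, for every $\epsilon>0$,
there is a $\delta>0$ such that distance below $\delta$ in either one implies
distance below $\epsilon$ in the other.

\begin{definition}[Skorohod $J_2$ metric]
For a pseudometric $m$ on $\cG$ and traces $f,g$, let $J(m)(f,g)$ be the
larger of
\[
 \sup_t\,\inf_\tau\,\max\bigl(m(f(t),g(\tau)),\,|t-\tau|\bigr)
\]
and the same quantity with $f$ and $g$ exchanged.
\end{definition}

Taking $\tau=t$ shows that $J(m)\le1$.

\begin{definition}[Wasserstein metric]
For a pseudometric $\rho$ and Borel probability measures $P,Q$ on $\Omega$, let
\[
 W(\rho)(P,Q)=\sup_u\Bigl|\int u\,dP-\int u\,dQ\Bigr|,
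\]
where $u:\Omega\to[0,1]$ ranges over the Borel functions that are Lipschitz
for $\rho$.
\end{definition}

These are the definitions of~\cite{GJP06}, with the measurability of $u$ made
explicit. Both $J$ and $W$ are monotone and take pseudometrics to
pseudometrics.

\section{Metric bisimulation}\label{sec:fix}

Let $\ell(x,y)$ be $0$ if $x$ and $y$ satisfy the same atomic propositions,
and $1$ otherwise. Let $\met$ be the complete lattice of pseudometrics
$m\ge\ell$ on $\cG$. Fix $0<k<1$.

\begin{definition}
The functional $\cF:\met\to\met$ is given by
\[
 \cF(m)(x,y)=\max\bigl(\ell(x,y),\ k\,W(J(m))(P_x,P_y)\bigr).
\]
A \textbf{metric-bisimulation} is an $m\in\met$ with $\cF(m)\le m$.
\end{definition}

In~\cite{GJP06} only the second term is displayed. The first is implicit in
the requirement that $\cF$ take values in $\met$.

By the Knaster--Tarski theorem, $\cF$ has a fixed point $\mF$ with $\mF\le m$
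for every metric-bisimulation $m$. It is called the maximum fixed point
in~\cite{GJP06}, where the order is reversed. Put $m_0=\ell$ and
$m_{n+1}=\cF(m_n)$. By monotonicity, $m_0\le m_1\le\dots\le\mF$.

The following example explains why we do not look for compact sets of traces
in the topology of $J(m)$. It is not used in the proof.

\begin{example}\label{ex:nonsep}
Consider a GSMP that alternates between two states, with exponential holding
times, and let $\mathbf p$ hold in just one of them. For each infinite set $A$
of positive integers, let $f_A$ be the trace that satisfies $\mathbf p$
exactly during $\bigcup_{n\in A}[3n,3n+1)$. For every $m\in\met$, these
uncountably many traces are at pairwise $J(m)$-distance $1$. So $J(m)$ is not
separable, even for $m=\ell$, contrary to~\cite[Lemma 4.4]{GJP06}.
\end{example}

\section{Functional characterization of the uniformity}\label{sec:logic}

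\subsection{Function expressions}

\begin{definition}
The \textbf{F-expressions} and \textbf{G-expressions} of~\cite{GJP06} are
generated by
\begin{align*}
 F&::=\mathbf 1\mid\mathbf p\mid\min(F,F)\mid h\circ F\mid\textstyle\int G,\\
 G&::=\cL(F)(t)\mid\min(G,G)\mid h\circ G,
\end{align*}
where $\mathbf p$ is an atomic proposition, $t\ge0$, and $h:[0,1]\to[0,1]$ is
Lipschitz. An F-expression denotes a function $\cG\to[0,1]$, and a
G-expression denotes a function $\Omega\to[0,1]$. Here $\mathbf 1$ is
constant, $\mathbf p$ is the indicator of the proposition, $\min$ and $h$ act
pointwise, and
\[
 \bigl({\textstyle\int}G\bigr)(x)=k\int G\,dP_x,\qquad
 \cL(F)(t)(f)=\sup_{\tau\ge0}\,\bigl(F(f(\tau))-|\tau-t|\bigr).
\]
The logical pseudometric is $d_k(x,y)=\sup_F|F(x)-F(y)|$.
\end{definition}

We call $\min$ and $h\circ(\cdot)$ the \emph{connectives}. They define
constants, $1-(\cdot)$ and hence $\max$. If each argument of a connective
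differs by at most $c$ between two points, then so does the result. The first
lemma shows, among other things, that the integrals above exist.

\begin{lemma}\label{lem:reg}\leavevmode
\begin{itemize}
\item[(a)] Every expression is Borel, and $|F(x)-F(x_r)|\le r$ for every $F$
and $0\le r<\cT(x)$.
\item[(b)] Some countable set of G-expressions is dense, in the supremum norm,
among all G-expressions.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use structural induction, proving also that $|G(f)-G(f^r)|\le r$ for
$r<\cT(f(0))$. Atoms and connectives are immediate, and the case $\int G$
follows from (K) and (D).

Let $G=\cL(F)(t)$. By hypothesis $F\circ f$ is right-continuous for every
trace $f$. So the supremum may be taken over rational $\tau$, and $G$ is
Borel. Match each time $\tau$ of $f$ with the time $\tau'=\max(\tau-r,0)$ of
$f^r$. Every time of $f^r$ is matched, and
\[
 |\tau-\tau'|+|F(f(\tau))-F(f^r(\tau'))|\le r.
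\]
Indeed, the two terms are $r$ and $0$ if $\tau\ge r$, and are $\tau$ and at
most $r-\tau$ otherwise. Hence the suprema defining $G(f)$ and $G(f^r)$ differ
by at most $r$.

(b) Allow only rational $t$, and only $h$ from a countable uniformly dense set
of Lipschitz maps. Since there are finitely many states, the atoms denote
finitely many functions, so countably many functions remain. Changing one
argument of a constructor, or its parameter $h$ or $t$, by at most $\delta$
changes the result by at most $\delta$. Density follows by structural
induction.
\end{proof}

\subsection{Approximating test functions by expressions}

We first separate two traces, and then pass to a measure on traces.

\begin{lemma}\label{lem:sep}
For all traces $f,g$, we have $J(d_k)(f,g)\le\sup_G|G(f)-G(g)|$.
\end{lemma}

\begin{proof}
Fix $t\ge0$ and $\epsilon>0$. Put $x=f(t)$ and
$\delta=\inf_\tau\max(d_k(x,g(\tau)),|t-\tau|)\le1$. By symmetry, it suffices
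to find $G$ with $G(f)-G(g)\ge\delta-3\epsilon$.

The trace $g$ has finitely many transitions in $[0,t+1]$, and between
transitions it satisfies $d_k(g(\tau),g(\tau'))\le|\tau-\tau'|$ by
Lemma~\ref{lem:reg}(a). So there is a finite set $Y\subseteq\cG$ such that
every $z\in g([0,t+1])$ has $d_k(z,y)\le\epsilon$ for some $y\in Y$. For each
$y\in Y$ choose $F_y$ with $|F_y(y)-F_y(x)|\ge d_k(x,y)-\epsilon$, and form
the F-expression
\[
 F=\min_{y\in Y}\,\bigl(1-|F_y-F_y(x)|\bigr).
\]
Then $F(x)=1$, and for $z$ and $y$ as above,
\[
 F(z)\le F(y)+\epsilon\le1-d_k(x,y)+2\epsilon\le1-d_k(x,z)+3\epsilon .
\]
Let $G=\cL(F)(t)$, so that $G(f)=1$. The quantity $F(g(\tau))-|\tau-t|$ is at
most $1-\delta+3\epsilon$ for $\tau\le t+1$ by the last display, and it is
negative for $\tau>t+1$. Hence $G(g)\le1-\delta+3\epsilon$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $\mu$ be a Borel probability measure on $\Omega$, and let
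$u:\Omega\to[0,1]$ be Borel and Lipschitz for $J(d_k)$. For every
$0<\epsilon<1$ there is a G-expression $G$ with
$\int|u-G|\,d\mu\le2\epsilon$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:lusin} to $\phi=(u,G_1,G_2,\dots)$, where the $G_i$ are
the dense set of Lemma~\ref{lem:reg}(b). Uniform limits preserve continuity,
so we get a compact set $K$ with $\mu(K)>1-\epsilon$ on which $u$ and all
G-expressions are continuous.

For $f,g\in K$, Lemma~\ref{lem:sep} gives a G-expression $H$ with
$|H(g)-H(f)|>u(g)-u(f)-\epsilon$. The G-expression
$G_{fg}=\min\bigl(1,\,u(f)+|H-H(f)|\bigr)$, which has the form $h\circ H$,
then satisfies
\[
 G_{fg}(f)=u(f),\qquad G_{fg}(g)>u(g)-\epsilon .
\]
For fixed $f$, the relatively open sets $\{G_{fg}>u-\epsilon\}$, $g\in K$,
cover $K$. Let $G_f$ be the maximum of the $G_{fg}$ over a finite subcover.
Then $G_f>u-\epsilon$ on $K$ and $G_f(f)=u(f)$. So the relatively open sets
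$\{G_f<u+\epsilon\}$, $f\in K$, also cover $K$. Let $G$ be the minimum of the
$G_f$ over a finite subcover. Then $|u-G|<\epsilon$ on $K$, and $|u-G|\le1$ on
the complement, which has measure less than $\epsilon$.
\end{proof}

\subsection{Approximating expressions by Lipschitz functions}

Each level of nesting adds $1$ to the Lipschitz constant of an expression, but
the discount makes deep levels negligible.

\begin{lemma}\label{lem:lip}
For every $n\ge0$, every F-expression is uniformly within $k^n/2$ of an
F-expression that is $n$-Lipschitz for $m_n$. Consequently
$d_k\le n\,m_n+k^n$.
\end{lemma}

\begin{proof}
For $n=0$ take the constant $\frac12$. Assume the claim for $n$. Given an
F-expression, replace the argument of each outermost $\cL$ by its approximant
at level $n$. Each such $\cL$ lies under one $\int$, so the value changes by
at most $k\cdot k^n/2$. It remains to bound the Lipschitz constant of the new
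expression.

Let $F$ be one of the approximants, and let $J(m_n)(f,g)<r$. For each $\tau$
there is a $\tau'$ with $|\tau-\tau'|<r$ and $m_n(f(\tau),g(\tau'))<r$, and
then
\[
 F(f(\tau))-|\tau-t|\le F(g(\tau'))-|\tau'-t|+(n+1)r .
\]
By symmetry, $\cL(F)(t)$ is $(n+1)$-Lipschitz for $J(m_n)$. So is any $G$
built from such terms by connectives. Using $G/(n+1)$ as a test function gives
\[
 \bigl|({\textstyle\int}G)(x)-({\textstyle\int}G)(y)\bigr|
 \le(n+1)\,k\,W(J(m_n))(P_x,P_y)\le(n+1)\,m_{n+1}(x,y).
\]
The atoms obey the final bound too, since $\ell\le m_{n+1}$, and the
connectives preserve it.
\end{proof}

\subsection{The two uniformities agree}

\begin{theorem}\label{thm:main}
For every GSMP, every $0<k<1$ and every $n\ge0$,
\[
 \mF\ \le\ d_k\ \le\ n\,\mF+k^n .
\]
In particular, $d_k$ and $\mF$ induce the same uniformity.
\end{theorem}

\begin{proof}
We show that $d_k$ is a metric-bisimulation. The atoms give $\ell\le d_k$. Let
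$x,y\in\cG$, and let $u:\Omega\to[0,1]$ be Borel and Lipschitz for $J(d_k)$.
Lemma~\ref{lem:dense} with $\mu=\frac12(P_x+P_y)$ gives a $G$ such that
\[
 k\,\Bigl|\int u\,dP_x-\int u\,dP_y\Bigr|
 \le\bigl|({\textstyle\int}G)(x)-({\textstyle\int}G)(y)\bigr|+4\epsilon
 \le d_k(x,y)+4\epsilon .
\]
As $u$ and $\epsilon$ are arbitrary, $\cF(d_k)\le d_k$, and so $\mF\le d_k$.
The second inequality follows from Lemma~\ref{lem:lip} and $m_n\le\mF$.

Given $\epsilon>0$, choose $n\ge1$ with $k^n<\epsilon/2$. Then
$\mF(x,y)<\epsilon/(2n)$ implies $d_k(x,y)<\epsilon$, which in turn implies
$\mF(x,y)<\epsilon$. So the uniformities coincide.
\end{proof}

The same estimates give the description of the uniformity to
which~\cite{GJP06} reduce their Theorem~7.12, and its independence of the
discount factor.

\begin{corollary}
The uniformity of $\mF$ is the union of the uniformities of the $m_n$. It is
the same for all $0<k<1$.
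\end{corollary}

\begin{proof}
The first claim follows from $m_n\le\mF\le d_k\le n\,m_n+k^n$. For the second,
let $k\le k'<1$, and let $m'_n$ be the approximants for $k'$. Since
$m_{\mathcal F_{k'}}$ is a metric-bisimulation for $k$, we have
$\mF\le m_{\mathcal F_{k'}}$. For $c\ge1$, both $J$ and $W$ preserve an
inequality $m'\le c\,m$; for $W$, divide the test function by $c$. By
induction $m'_n\le(k'/k)^n m_n$. Hence
$m_{\mathcal F_{k'}}\le n(k'/k)^n\,\mF+(k')^n$ for all $n$, and we conclude as
before.
\end{proof}

The upper bound in Theorem~\ref{thm:main} cannot be replaced by $d_k\le\mF$.
The reason is that $\cL$ adds the errors in time and in state, whereas $J$
takes their maximum.

\begin{example}\label{ex:strict}
Let $k\le\frac12$. Take states $s_0,s_1,s_2$ with clock sets $\{a,b\}$,
$\{b\}$, $\{c\}$ and unit rates, and let $\mathbf p_i$ hold only at $s_i$.
Event $a$ leads to $s_1$, and events $b$ and $c$ lead to $s_2$. Let $X$
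consist of all generalized states except those at $s_0$ in which $b$ expires
first. For $x\in X$, let $\alpha(x)$ and $\beta(x)$ be the values of $a$ and
$b$, an absent clock counting as $0$. Put
\[
 \eta(x,y)=\max\bigl(|\alpha(x)-\alpha(y)|,|\beta(x)-\beta(y)|\bigr),
 \qquad m=\max\bigl(\ell,\,k\min(1,\eta)\bigr)
\]
on $X$, and give each point outside $X$ $m$-distance $1$ from all other points.

Let $x,y\in X$ have the same state, and let $f,g$ be runs of the process from
$x,y$. Let $\lambda$ be the time change that sends $0,\alpha(x),\beta(x)$ to
$0,\alpha(y),\beta(y)$, is linear in between, and has slope $1$ afterwards. It
moves times by at most $\eta(x,y)$. Moreover $f(t)$ and $g(\lambda(t))$ have
the same state, and their $m$-distance is at most $2k\,\eta(x,y)\le\eta(x,y)$.
So $J(m)(f,g)\le\min(1,\eta(x,y))$, and $m$ is a metric-bisimulation.

Now let $x$ and $y$ have $(\alpha,\beta)=(\frac14,1)$ and $(\frac12,1)$. Then
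$\mF(x,y)\le m(x,y)=k/4$. Along runs from either one,
$F=\min\bigl(\mathbf p_1,1-\int\cL(\mathbf p_2)(0)\bigr)$ has value $1-k\tau$
at times $\tau\in[\alpha,1)$, and value $0$ at other times. So $\int\cL(F)(0)$
has value $k(1-(1+k)\alpha)$, and $d_k(x,y)\ge k(1+k)/4>\mF(x,y)$.
\end{example}

\section{Conclusions}

The logical characterization of~\cite{GJP06} follows from one coinduction and
one induction, and it holds for all discount factors below $1$. Compactness is
used in two places. Bounded pieces of a trace are totally bounded because the
process is non-Zeno, and Lusin's theorem supplies large compact sets of
traces. The latter are compact only in the product topology of the model, so
the non-separability of the Skorohod metric on an infinite time axis causes no
difficulty.

\end{document}
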